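# One exceedance map suffices: tail processes and Palm measures on locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planinić characterised tail processes on $\mathbb Z^d$ by the spectral decomposition together with invariance under all bijective exceedance maps. We prove such a characterisation on every locally compact second countable group, including $\mathbb R^d$. It uses a single deterministic map, which does not depend on the law being tested. This follows from a characterisation of Palm measures whose hypothesis is sharp on abelian groups. We also answer two questions of Last and Thorisson on mass-stationarity.

## 1. Background and results

Let $G$ be a locally compact second countable group with identity $e$, left Haar measure $\lambda$ and modular function $\Delta$, so that $\lambda(Bt)=\Delta(t)\lambda(B)$. A *$G$-space* is a measurable space with a jointly measurable right action $(x,t)\mapsto xt$. On paths, $(yt)_s=y_{ts}$, so $yt$ is $y$ seen from $t$. Test functions are measurable and nonnegative unless stated otherwise.

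### 1.1 Previous results

For $G=\mathbb Z^d$, Planinić [P, Theorem 2.3] proved that a random field $Y$ with $|Y_e|>1$ satisfies

$$\mathbb E[h(Yt);\,|Y_t|>1]=\mathbb E[h(Y);\,|Y_{t^{-1}}|>1]\qquad\text{for all }h,\ t \tag{TC}$$

if and only if its law is invariant under every bijective exceedance map. Combined with realisation theorems of Janßen, Dombry–Hashorva–Soulier and Hashorva, this characterises tail processes [P, Corollary 2.11]. He also noted that one map suffices in two cases: finite exceedance sets, and two-sided infinite exceedance sets in $\mathbb Z$.

The general form of (TC) is Mecke's equation. A *covariant measure* on a $G$-space $\mathcal X$ is a kernel $\xi$ from $\mathcal X$ to $G$, finite on compact sets, with $\xi(xt,B)=\xi(x,tB)$. Put $\tilde\xi(x,dt)=\Delta(t)^{-1}\xi(x,dt)$. For a $\sigma$-finite measure $Q$ with $Q(\xi=0)=0$, the equation

$$\iint f(xt,t^{-1})\,\tilde\xi(x,dt)\,Q(dx)=\iint f(x,t)\,\xi(x,dt)\,Q(dx)\qquad\text{for all }f \tag{M}$$

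says that $Q$ is a Palm measure, or equivalently that it is mass-stationary [Me, LT09, L10].

Last [L23] extended Planinić's work to abelian groups. Under the spectral decomposition, he showed that (M) for the exceedance measure is equivalent to the time-change formula. For non-discrete groups, this replaces invariance under deterministic maps by the integral identity (M).

Deterministic maps were known to characterise (M) for:

- simple point processes on abelian groups [HL];
- atomless random measures on $\mathbb R$ with infinite mass on both half-lines [LMT];
- random measures on $\mathbb R^d$ with a strictly positive density that is locally integrable on lines and has infinite integral on half-lines [LT15, Theorem 6].

The third case excludes exceedance measures, whose densities vanish off the exceedance set. For general atomless measures on $\mathbb R^d$, [LT15] needs independent extra randomness. Deterministic maps do not suffice for atoms of unequal size [LT09, Example 7.1].

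Last and Thorisson left two questions open [LT11a, §§7 and 9]; see also [LT09, §7].

- **Q1.** For atomless $\xi$, does invariance under all preserving allocations depending only on $\xi$ imply (M)?
- **Q2.** On abelian groups, does invariance under all preserving Markov kernels imply (M)? This was known for bounded weighted kernels [LT09, Theorem 7.2] and for discrete $\xi$ [LT11b].

I know of no previous answer to either question.

### 1.2 New results

Let $\mathcal C=C(G,\mathbb R^m)$, with the topology of locally uniform convergence, and let $\mathcal C_0=\{y:|y_e|>1\}$. For discrete $G$, $\mathcal C$ is the space of all paths. A random element $Y$ of $\mathcal C_0$ is the *tail process* of a stationary field $X$ if the finite-dimensional laws of $X/u$, given $|X_e|>u$, converge to those of $Y$ as $u\to\infty$. No path regularity is required of $X$.

**Theorem 1.** There is a Borel map $\pi^*:\mathcal C_0\to G$ such that, for every $y\in\mathcal C_0$, the map $t\mapsto t\pi^*(yt)$ is a bijection of $\{t:|y_t|>1\}$ preserving right Haar measure. Moreover, with $Ty=y\pi^*(y)$, the following hold for every random element $Y$ of $\mathcal C_0$.

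1. $Y$ satisfies (TC) if and only if $TY\overset d=Y$.
2. $Y$ is the tail process of a stationary field if and only if $TY\overset d=Y$ and $|Y_e|$ is Pareto distributed and independent of $Y/|Y_e|$.
3. If $TY\overset d=Y$ and $f(Y)$ is integrable, then $n^{-1}\sum_{k<n}f(T^kY)\to\mathbb E[f(Y)\mid\mathcal I]$ a.s. Here $\mathcal I$ consists of the shift-invariant events of $Y$.

Commutativity, unimodularity and amenability are not assumed.

For the general result, let $\Omega$ be a standard Borel $G$-space with a covariant measure $\xi$. Write $H_\omega$ for the stabiliser of $\omega$, and put $E_A(\omega)=\{t:\omega t\in A\}$.

A Borel set $\Omega_0$ is a *carrier* if, for each $\omega\in\Omega_0$, the measure $\xi(\omega)$ is nonzero and concentrated on $E(\omega):=E_{\Omega_0}(\omega)$. A *preserving bijection* is a Borel map $\pi:\Omega_0\to G$ such that, for each $\omega\in\Omega_0$,

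$$\tau_\omega(t)=t\,\pi(\omega t)$$

is a bijection of $E(\omega)$ preserving $\tilde\xi(\omega)$. Put $T_\pi\omega=\omega\pi(\omega)$.

A carrier is *admissible* if each of its points satisfies one of these conditions:

- **(Dif)** $\xi(\omega,H_\omega t)=0$ for all $t\in G$.
- **(Eq)** $\xi(\omega,H_\omega)>0$, and $\tilde\xi(\omega,Bt)=\tilde\xi(\omega,B)$ for all $t\in E(\omega)$ and Borel $B\subset H_\omega$.

In words, modulo the periods of $\omega$, the measure is either diffuse or consists of equal atoms.

**Theorem 2.** Let $\Omega_0$ be a carrier.

(a) If $\Omega_0$ is admissible, there is a preserving bijection $\pi^*$ such that a probability measure $Q$ on $\Omega_0$ satisfies (M) if and only if it is $T_{\pi^*}$-invariant. For such $Q$, every $T_{\pi^*}$-invariant Borel set agrees $Q$-a.s. with a $G$-invariant Borel set.

(b) Let $\Omega_0$ be admissible, let $\mathcal X$ be any $G$-space, and let $\phi:\mathcal X\to\Omega$ be measurable and equivariant. Put $\xi(x)=\xi(\phi x)$. A $\sigma$-finite measure $Q$ on $\mathcal X_0=\phi^{-1}\Omega_0$ satisfies (M) if and only if it is invariant under $x\mapsto x\pi(\phi x)$ for every preserving bijection $\pi$.

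(c) Let $G$ be abelian, and let $Q$ be a probability measure on $\Omega_0$ satisfying (M). Suppose no admissible carrier has full $Q$-measure. Then some probability measure $Q'\ll Q$ is invariant under all preserving bijections but violates (M).

The next two results answer Q1 and Q2. An *invariant direction* of a measure on $\mathbb R^d$ is a line contained in its stabiliser.

**Corollary 3.** Let $G=\mathbb R^d$, and let $Q$ be $\sigma$-finite on any $G$-space. Suppose that, $Q$-a.e., $\xi$ is nonzero and either is atomless with no invariant direction, or vanishes on all affine hyperplanes. Then (M) is equivalent to invariance under all preserving bijections depending only on $\xi$. For $d\ge2$, atomlessness alone is not sufficient, even if non-bijective allocations are allowed.

A Markov kernel $P$ from $\mathcal X$ to $G$ is *preserving* if $\iint 1_B(st)P(xs,dt)\xi(x,ds)=\xi(x,B)$ for all $x$ and $B$.

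**Theorem 4.** Let $G$ be abelian, $\mathcal X$ any $G$-space, $\xi$ any covariant measure, and $Q$ $\sigma$-finite with $Q(\xi=0)=0$. Then (M) holds if and only if $\iint f(xt)P(x,dt)Q(dx)=\int f\,dQ$ for all $f$ and all preserving Markov kernels $P$.

### 1.3 Method and credit

The main new step reduces (M) to invariance under a countable Borel equivalence relation, with arbitrary stabilisers allowed. A theorem from [FKSV] then gives one map. For countable $G$ no reduction is needed, and Theorem 1(1) follows quickly from [FKSV]. The substance here is the non-discrete case.

Rotating mass inside cells is an idea from [LT15], where the cells come from an independent random grid. Khezeli and Mellick [KM] used cross-sections to avoid extra randomness in the existence problem for balancing allocations. Invariant directions are a known obstruction in that problem [LT22, KM].

## 2. Tools

We use the following published facts.

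**(F1)** Stabilisers of a Borel action are closed. If $S$ is standard Borel, a Borel subset of $S\times G$ with $\sigma$-compact sections has a Borel projection and a Borel selector. The same holds for Borel sets with countable sections in a product of standard Borel spaces [K95, 9.17, 18.18, 18.10]. In particular, the orbit relation on $\Omega$ is Borel.

**(F2)** Some Borel subset of $\Omega$ meets every orbit in a nonempty countable set [K92, Corollary 1.2].

**(F3)** A Borel equivalence relation $F$ with countable classes is the union of the graphs of countably many Borel bijections [FM]. A measure is called $F$-invariant if every partial Borel injection with graph in $F$ preserves it.

**(F4)** For such an $F$, there is a Borel bijection $T$ with graph in $F$ such that every $T$-invariant probability measure is $F$-invariant.

Here is how (F4) follows from the literature. If all classes are infinite, $F$ contains a hyperfinite relation with the same ergodic invariant probability measures [FKSV, stated in §1.4]. A hyperfinite relation is the orbit relation of a Borel bijection [DJK, Theorem 5.1]. Ergodic decomposition then gives (F4). On finite classes, use the cyclic permutation given by a Borel linear order. If the infinite classes have countable union, simply make each of them one $T$-orbit.

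The next lemma is essentially Mauldin's parametrisation theorem [Ma]. We include a proof.

**Lemma 5.** Let $p:W\to I$ be a Borel map of standard Borel spaces. Let $(\mu_i)$ be a Borel family of atomless probability measures with $\mu_i(p^{-1}i)=1$. Then there is a Borel isomorphism $I\times[0,1)\to W$ that maps each $\{i\}\times[0,1)$ onto $p^{-1}i$ and carries Lebesgue measure to $\mu_i$.

*Proof.* Regard $W$ as a Borel subset of $I\times[0,1]$. The quantile map
$$q(i,u)=(i,\inf\{w:\mu_i[0,w]\ge u\}),\qquad 0<u<1,$$
is Borel and injective, and it carries Lebesgue measure to $\mu_i$. It therefore identifies Borel sets $A\subset I\times[0,1)$ and $q(A)\subset W$ whose sections have full measure.

It remains to match the complements. Suppose that both spaces contain a fibre-preserving Borel copy of $I\times[0,1]$ with null sections. Shrink $A$ so that $A$ and $q(A)$ miss these copies. Each complement then injects fibrewise into the other, and the Borel Schröder–Bernstein construction finishes the proof.

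In $I\times[0,1)$, take $I\times C$ for a null Cantor set $C\subset(0,1)$. For $W$, choose a Borel $L\subset W$ with compact sections and $\mu_i(L_i)>0$. Such an $L$ exists by the usual regularity argument. Indeed, consider the Borel sets that can be approximated, uniformly in $i$, from inside by Borel sets with compact sections and from outside by Borel sets with open sections. They form a $\sigma$-field containing the rectangles with closed second factor.

The quantile map of $\mu_i(\cdot\mid L_i)$ takes all its values in $L$. It maps $I\times C$ injectively onto a set with null sections, as required. ∎

For any locally finite kernel $\xi$, there is a measurable $w>0$ with $\int w(x,t)\xi(x,dt)=1$ whenever $\xi(x)\ne0$. To obtain it, normalise $\sum_n2^{-n}1_{K_n}(t)/(1+\xi(x,K_n))$, where the compact sets $K_n$ increase to $G$.

The following consequences of (M) are standard.

**Lemma 6.** Let $Q$ be $\sigma$-finite, with $Q(\xi=0)=0$, and suppose it satisfies (M).

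(a) If $\pi$ is measurable and $\tau_x(t)=t\pi(xt)$ preserves $\tilde\xi(x)$ for $Q$-a.e. $x$, then $Tx=x\pi(x)$ preserves $Q$.

(b) If $1_AQ$ also satisfies (M), then $1_A(xt)=1_A(x)$ for $Q(dx)\xi(x,dt)$-a.e. $(x,t)$.

*Proof.* (a) Use in turn covariance, (M), preservation, and (M) again:
$$\begin{aligned}
\int f(Tx)\,Q(dx)&=\iint f(Tx)\,w(Tx,\pi(x)^{-1}t)\,\xi(x,dt)Q(dx)\\
&=\iint f(x\tau_x(t))\,w(x\tau_x(t),\tau_x(t)^{-1})\,\tilde\xi(x,dt)Q(dx)\\
&=\iint f(xs)\,w(xs,s^{-1})\,\tilde\xi(x,ds)Q(dx)=\int f\,dQ .
\end{aligned}$$

(b) Apply (M) for $Q$ to $1_A(xt)f(x,t)$, and apply (M) for $1_AQ$ to $f$. The left sides coincide. Hence the right sides coincide for every $f$. ∎

## 3. Coordinates on an admissible carrier

Let $\Omega_0$ be admissible. Condition (Dif) is constant along orbits, and on $\Omega_0$ it is equivalent to the Borel condition $\xi(\omega,H_\omega)=0$. Thus $\Omega_0$ splits into two carriers that lie in disjoint sets of orbits. It suffices to prove Theorem 2(a) and (b) for each separately.

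If (Dif) holds throughout, let $J=[0,1)$ with Lebesgue measure. If (Eq) holds throughout, let $J=\{0\}$ with unit mass. In both cases write $du$ for this measure.

**Lemma 7.** There are a standard Borel space $I$, Borel maps $i\mapsto o_i\in\Omega$ and $(i,u)\mapsto\gamma_i(u)\in G$, and a Borel family of left Haar measures $\lambda_i$ on $H_i:=H_{o_i}$, with the following properties.

1. The map $(i,u)\mapsto o_i\gamma_i(u)$ is a Borel isomorphism $I\times J\to\Omega_0$.
2. Write $i\sim j$ if $o_i$ and $o_j$ lie in the same orbit. This relation is Borel and has countable classes.
3. For $o_j$ in the orbit of $\omega$, let $\lambda_{\omega j}$ be the left translate of $\lambda_j$ to the left coset $G_{\omega j}=\{g:\omega g=o_j\}$. Summing over these $j$, we have for $\omega\in\Omega_0$
$$\int f(t)\,\xi(\omega,dt)=\sum_j\iint f(g\gamma_j(v))\,\Delta(\gamma_j(v))\,\lambda_{\omega j}(dg)\,dv. \tag{1}$$

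*Proof.* In case (Eq), take $I=\Omega_0$, $o_i=i$, $\gamma_i=e$ and $\lambda_i=\xi(i)|_{H_i}$. By covariance, $\lambda_i$ is a left Haar measure. Every coset $H_\omega t\subset E(\omega)$ has positive mass, so there are only countably many. Formula (1) follows from covariance.

In case (Dif), take a set $S$ as in (F2). By (F1), there is a Borel map $\gamma:\Omega_0\to G$ with $\omega\gamma(\omega)^{-1}\in S$. Put
$$p(\omega)=\big(\omega\gamma(\omega)^{-1},\ \min\{n:\gamma(\omega)\in K_n\}\big)\in S\times\mathbb N.$$
Let $o_{(s,n)}=s$ and $\Omega^i=p^{-1}(i)$.

The map $t\mapsto(t\gamma(o_it)^{-1},o_it)$ is a bijection $E_{\Omega^i}(o_i)\to H_i\times\Omega^i$, with inverse $(h,\omega)\mapsto h\gamma(\omega)$. Let $M_i$ be the image of $\Delta(\gamma(o_it))^{-1}\xi(o_i,dt)$ under this map. It depends on $i$ in a Borel way.

Each measure $M_i(\cdot\times A)$ is left invariant. It is finite on compact sets, because $\gamma(\Omega^i)$ is relatively compact. Let $I=\{i:M_i\ne0\}$. For $i\in I$, uniqueness of Haar measure gives
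$$M_i=\lambda_i\otimes\mu_i,\qquad \lambda_i:=M_i(\cdot\times\Omega^i),$$
where $\mu_i$ is a probability measure. Both families are Borel, and $\mu_i$ is atomless by (Dif).

Since $\Omega_0$ is a carrier, every orbit meeting it contains some $o_i$ with $i\in I$. The set $N=\{p\notin I\}$ satisfies $\xi(\omega,E_N(\omega))=0$ for all $\omega$. Using (F1), redefine $p$ and $\gamma$ on $N$ so that $p(\omega)\in I$ and $\omega=o_{p(\omega)}\gamma(\omega)$. Keep $\lambda_i$ and $\mu_i$ unchanged.

Now apply Lemma 5, and let $\gamma_i(u)$ be the value of $\gamma$ at the point with coordinates $(i,u)$. Formula (1) follows by translating the identities $M_j=\lambda_j\otimes\mu_j$ from $o_j$ to $\omega$ and summing. ∎

Each $t\in E(\omega)$ has unique coordinates $(j,g,v)$ with $g\in G_{\omega j}$ and $t=g\gamma_j(v)$. In these coordinates, (1) says
$$\tilde\xi(\omega)=\sum_j\rho_{\omega j}(dg)\,dv,\qquad \rho_{\omega j}(dg):=\Delta(g)^{-1}\lambda_{\omega j}(dg). \tag{2}$$
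For $\omega=o_i$, we write $G_{ij}$, $\lambda_{ij}$ and $\rho_{ij}$.

For $a\in G_{ij}$, the isomorphism $h\mapsto a^{-1}ha$ from $H_i$ to $H_j$ carries $\lambda_i$ to a multiple $c_{ij}(a)\lambda_j$. Define the positive Borel function
$$D_{ij}(a)=\Delta(a)c_{ij}(a).$$
It satisfies $D_{ik}(ab)=D_{ij}(a)D_{jk}(b)$. Also $c_{jj}=1/\Delta_{H_j}$, where $\Delta_{H_j}$ is the modular function of $H_j$. We need two identities:
$$\int f(ga)\,\rho_{\omega i}(dg)=D_{ij}(a)\int f\,d\rho_{\omega j}, \tag{3}$$
$$\int f(g^{-1})\,\rho_{ji}(dg)=\int f(g)D_{ij}(g)\,\lambda_{ij}(dg). \tag{4}$$

For (3), fix $g_0\in G_{\omega i}$ and write $g_0ha=g_0a(a^{-1}ha)$. For (4), compute
$$\begin{aligned}
\int f(g^{-1})\lambda_{ji}(dg)&=\int f(h^{-1}a)\lambda_i(dh)=c_{ij}(a)\int f(ak^{-1})\lambda_j(dk)\\
&=\int f(ak)\,c_{ij}(a)c_{jj}(k)\,\lambda_j(dk)=\int f\,c_{ij}\,d\lambda_{ij},
\end{aligned}$$
and replace $f$ by $f\Delta$. In case (Eq), formulas (2) and (3) show that $D\equiv1$.

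### Partial shifts

A *partial shift* is a Borel map $\pi:A\to G$, with $A\subset\Omega_0$ Borel, such that:

- $T_\pi$ maps $A$ injectively into $\Omega_0$;
- for each $\omega\in\Omega_0$, the map $\tau_\omega$ carries $\tilde\xi(\omega)|_{E_A(\omega)}$ to $\tilde\xi(\omega)|_{E_{T_\pi A}(\omega)}$.

The map $\tau_\omega$ is automatically a bijection between these two sets, with inverse $s\mapsto s\,\pi(T_\pi^{-1}(\omega s))^{-1}$. Partial shifts are therefore closed under restriction, inversion and composition. They are also closed under countable unions with disjoint domains and disjoint images. A partial shift with $A=T_\pi A=\Omega_0$ is a preserving bijection.

We use two kinds of partial shift.

**Rotations.** For $r\in J$, put $\pi(i,u)=\gamma_i(u)^{-1}\gamma_i(u+r)$, with addition modulo 1. Then $\tau_\omega$ sends $(i,g,u)$ to $(i,g,u+r)$, which preserves (2).

**Jumps.** Let $\sigma$ be a Borel bijection of $I$ with $\sigma i\sim i$. Let $a(i)\in G_{i,\sigma i}$ be Borel, and put $d(i)=D_{i,\sigma i}(a(i))$. On the set $\{u<\min(1,1/d(i))\}$, define
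$$\pi(i,u)=\gamma_i(u)^{-1}\,a(i)\,\gamma_{\sigma i}(d(i)u).$$
Then $\tau_\omega$ sends $(i,g,u)$ to $(\sigma i,\,ga(i),\,d(i)u)$. The factor $d(i)$ from (3) cancels the factor $1/d(i)$ from the dilation. So this is a partial shift, which we call the jump $(\sigma,a)$.

## 4. Proof of Theorem 2

In the setting of part (b), say that a partial shift $\pi:A\to G$ *preserves* $Q$ if $x\mapsto x\pi(\phi x)$ carries $Q|_{\phi^{-1}A}$ to $Q|_{\phi^{-1}T_\pi A}$.

**Proposition 8.** If all rotations and jumps preserve a $\sigma$-finite measure $Q$ on $\mathcal X_0$, then $Q$ satisfies (M).

*Proof.* Let $Z=\{(i,z)\in I\times\mathcal X:\phi z=o_i\}$. The map $(i,z,u)\mapsto z\gamma_i(u)$ is a bimeasurable bijection $Z\times J\to\mathcal X_0$. In these coordinates, rotations change only $u$, and a jump sends $(i,z,u)$ to $(\sigma i,za(i),d(i)u)$.

*Step 1: product form.* Averaging rotation invariance over $r$ gives $Q=\nu\otimes du$, where $\nu$ is the $Z$-marginal of $Q$. The measure $\nu$ is $\sigma$-finite, because averaging a positive $Q$-integrable function over $u$ gives a positive $\nu$-integrable function.

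*Step 2: a balance equation.* Since the jump $(\sigma,a)$ preserves $Q$,
$$\int\min(1,1/d(i))\,\psi(\sigma i,za(i))\,\nu(di,dz)=\int\min(1,d(\sigma^{-1}j))\,\psi(j,z)\,\nu(dj,dz).$$
Multiplying $\psi(j,z)$ by $\max(1,d(\sigma^{-1}j))$ gives
$$\int\psi(\sigma i,za(i))\,\nu(di,dz)=\int d(\sigma^{-1}j)\,\psi(j,z)\,\nu(dj,dz). \tag{5}$$

Fix $\sigma$, and choose a positive Borel probability density $w(i,\cdot)$ with respect to $\lambda_{i,\sigma i}$. Choose a jointly Borel $a_r(i)\in G_{i,\sigma i}$ that has this density when $r$ is uniform on $[0,1]$. Given a test function $\Psi$, apply (5) to the jump $(\sigma,a_r)$ and to
$$\psi(j,z)=\frac{\Psi(i,j,a_r(i),z)}{w(i,a_r(i))},\qquad i=\sigma^{-1}j.$$
Integrating over $r$ gives the part of the following identity on which $j=\sigma i$:
$$\int\nu(di,dz)\sum_{j\sim i}\int\Psi(i,j,g,zg)\,\lambda_{ij}(dg)=\int\nu(dj,dz)\sum_{i\sim j}\int\Psi(i,j,g,z)D_{ij}(g)\,\lambda_{ij}(dg). \tag{6}$$
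By (F3), the relation $\sim$ is a countable disjoint union of Borel subsets of such graphs. Summing over them proves (6).

*Step 3: Mecke's equation.* Given $f$, define for $(i,z)\in Z$ and $g\in G_{ij}$
$$\Phi(i,j,g,z)=\iint f\big(z\gamma_i(u),\ \gamma_i(u)^{-1}g\gamma_j(v)\big)\,\Delta(\gamma_j(v))\,du\,dv.$$
For $\omega=o_i\gamma_i(u)$, the measure $\lambda_{\omega j}$ is the left translate of $\lambda_{ij}$ by $\gamma_i(u)^{-1}$. So by (1), the right side of (M) equals
$$\int\nu(di,dz)\sum_{j\sim i}\int\Phi(i,j,g,z)\,\lambda_{ij}(dg). \tag{7}$$

On the left side of (M), write $x=z\gamma_j(v)$ and $t=\gamma_j(v)^{-1}g\gamma_i(u)$ with $g\in G_{ji}$. Then $xt=zg\gamma_i(u)$, and $\tilde\xi(x,dt)$ becomes $\Delta(\gamma_j(v))\sum_i\rho_{ji}(dg)\,du$. The left side of (M) is therefore
$$\int\nu(dj,dz)\sum_{i\sim j}\int\Phi(i,j,g^{-1},zg)\,\rho_{ji}(dg).$$
By (4), this equals
$$\int\nu(dj,dz)\sum_{i\sim j}\int\Phi(i,j,g,zg^{-1})D_{ij}(g)\,\lambda_{ij}(dg).$$
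By (6) with $\Psi(i,j,g,z)=\Phi(i,j,g,zg^{-1})$, it equals (7). ∎

### Proof of (b)

Necessity is Lemma 6(a). For sufficiency, by Proposition 8 it is enough to show that every partial shift $\pi:A\to G$ preserves $Q$.

Using a countable separating family of Borel sets, partition $A$ into the fixed-point set $A_0$ of $T_\pi$ and Borel sets $A_1,A_2,\dots$ with $T_\pi A_n\cap A_n=\emptyset$. Extend $\pi|_{A_0}$ by $e$. For $n\ge1$, extend $\pi|_{A_n}$ by its inverse on $T_\pi A_n$ and by $e$ elsewhere.

Each extension is a preserving bijection. Hence each $\pi|_{A_n}$ preserves $Q$, and so does $\pi$. ∎

### Proof of (a)

Here $\mathcal X=\Omega$ and $\phi$ is the identity.

*Step 1: a countable family.* Let $I_1$ be the set of $i$ for which the continuous homomorphism $D_{ii}:H_i\to(0,\infty)$ is nontrivial. By the cocycle identity, $I_1$ is a union of $\sim$-classes. By (F1), it is Borel, and there is a Borel choice of $h(i)\in H_i$ with $D_{ii}(h(i))>1$ for $i\in I_1$. Put $h(i)=e$ elsewhere.

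Choose Borel bijections $\sigma_n$ whose graphs cover $\sim$, and Borel maps $a_n(i)\in G_{i,\sigma_ni}$. Let $\mathcal P$ consist of the rational rotations, the jump $(\mathrm{id},h)$, and the jumps $(\sigma_n,a_n)$.

*Step 2: a probability measure $Q$ preserved by $\mathcal P$ satisfies (M).* A finite measure on the circle that is invariant under rational rotations is a multiple of Lebesgue measure. Applying this to $Q(B\times\cdot)$ for Borel $B\subset I$ gives $Q=\nu\otimes du$. In case (Eq), this product form is trivial. So all rotations preserve $Q$.

The domain of $(\mathrm{id},h)$ has mass $\int D_{ii}(h(i))^{-1}\nu(di)$, while its image has mass 1. Hence $\nu(I_1)=0$.

For $i\notin I_1$, the value $D_{ij}(a)$ does not depend on $a\in G_{ij}$. Thus an arbitrary jump $(\sigma,a)$ induces the same map of $\Omega_0$ as $(\sigma_n,a_n)$ over the set $\{i\notin I_1:\sigma i=\sigma_ni\}$. These sets cover $I\setminus I_1$. The remaining parts of the domain and image lie over $I_1$ and are null. So all jumps preserve $Q$, and Proposition 8 gives (M).

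*Step 3: one map.* Let $F$ be the countable Borel equivalence relation on $\Omega_0$ generated by the maps $T_\pi$, $\pi\in\mathcal P$. Take $T$ from (F4).

Enumerate the finite compositions of members of $\mathcal P$ and their inverses. Let $\pi^*(\omega)$ be the value at $\omega$ of the first composition that carries $\omega$ to $T\omega$. Since $T$ is bijective, $\pi^*$ is a countable union of partial shifts whose domains partition $\Omega_0$ and whose images partition $\Omega_0$. It is therefore a preserving bijection, and $T_{\pi^*}=T$.

A $T$-invariant probability measure is $F$-invariant, so it satisfies (M) by Step 2. The converse is Lemma 6(a).

Finally, let $Q$ be such a measure, and let $A$ be $T$-invariant with $Q(A)>0$. Then $Q(\cdot\mid A)$ is $T$-invariant, so it satisfies (M). By Lemma 6(b), $A$ agrees $Q$-a.s. with the $G$-invariant set $\{\omega:\xi(\omega,E_A(\omega))>0\}$. ∎

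Finiteness of $Q$ cannot be dropped in (a). In case (Dif), counting measure on one $T$-orbit is $\sigma$-finite and $T$-invariant. It is not rotation invariant, so it violates (M).

### Proof of (c)

Since $G$ is abelian, stabilisers are constant along orbits. Fix a compact neighbourhood $K$ of $e$, and put $b(\omega)=\xi(\omega,H_\omega\cap K)$.

For a preserving bijection $\pi$, the map $\tau_\omega$ sends $H_\omega\cap K$ onto $\pi(\omega)(H_\omega\cap K)$. Hence $b\circ T_\pi=b$. So each measure $Q(\cdot\mid b>q)$, with $q$ rational and $Q(b>q)>0$, is invariant under all preserving bijections.

Suppose all these measures satisfy (M). By Lemma 6(b), $Q$ is concentrated on
$$\Omega_1=\{\omega\in\Omega_0:\ b(\omega t)=b(\omega)\text{ for }\xi(\omega)\text{-a.e. }t\}.$$
For $\omega\in\Omega_1$, we have $E_{\Omega_1}(\omega)=\{t\in E(\omega):b(\omega t)=b(\omega)\}$. So $\Omega_1$ is a carrier.

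For each $t$, the measure $B\mapsto\xi(\omega,Bt)$ on $H_\omega$ is zero or a Haar measure, and it gives mass $b(\omega t)$ to $H_\omega\cap K$. Consequently, a point $\omega\in\Omega_1$ satisfies (Dif) if $b(\omega)=0$, and it satisfies (Eq) relative to $\Omega_1$ if $b(\omega)>0$. Thus $\Omega_1$ is admissible, contrary to the hypothesis. ∎

## 5. Proof of Theorem 1

Take $\Omega=\mathcal C$, $\Omega_0=\mathcal C_0$ and $\xi(y,dt)=1\{|y_t|>1\}\lambda(dt)$. By continuity of the paths, $\mathcal C_0$ is a carrier. The measure $\tilde\xi(y)$ is right Haar measure restricted to $E(y)=\{t:|y_t|>1\}$.

If $H_y$ is Haar null, then (Dif) holds. Otherwise (Eq) holds, because $H_yt\subset E(y)$ for $t\in E(y)$. So $\mathcal C_0$ is admissible. Let $\pi^*$ be given by Theorem 2(a). Assertion (3) follows from that theorem and Birkhoff's ergodic theorem.

**Assertion (1).** We show that (TC) and (M) are equivalent. To obtain (M), apply (TC) to $h=f(\cdot,t^{-1})$ and integrate against $\Delta(t)^{-1}\lambda(dt)$.

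Conversely, let $h$ be bounded and continuous. Let $\chi:[0,\infty)\to[0,1]$ be continuous and vanish on $[0,1]$. Apply (M) to $f(y,t)=k(t^{-1})h(y)\chi(|y_e|)\chi(|y_t|)$ for arbitrary $k\ge0$. This gives, for almost every $t$,
$$\mathbb E[h(Yt)\chi(|Y_t|)\chi(|Y_e|)]=\mathbb E[h(Y)\chi(|Y_e|)\chi(|Y_{t^{-1}}|)].$$
Both sides are continuous in $t$, so equality holds for all $t$. Letting $\chi\uparrow1_{(1,\infty)}$ gives (TC) for bounded continuous $h$, and hence for all $h$.

**Assertion (2).** The remaining arguments adapt those of [BS] and [DHS].

Suppose that $Y$ is the tail process of $X$. At continuity points $r>1$ of the law of $|Y_e|$,
$$\mathbb P(|X_e|>ur)/\mathbb P(|X_e|>u)\to\mathbb P(|Y_e|>r).$$
By the characterisation theorem for regularly varying functions, the limit is $r^{-\alpha}$ for some $\alpha>0$. Conditioning on $|X_e|>ur$ shows that $Y/r$, given $|Y_e|>r$, has the law of $Y$. Hence $|Y_e|$ is independent of $\Theta=Y/|Y_e|$. In particular, $\mathbb P(|Y_t|=1)=0$ for all $t$.

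For bounded continuous $h$ depending on finitely many coordinates, stationarity gives
$$\mathbb E[h(Xt/u);\,|X_e|>u,|X_t|>u]=\mathbb E[h(X/u);\,|X_{t^{-1}}|>u,|X_e|>u].$$
Divide by $\mathbb P(|X_e|>u)$ and let $u\to\infty$. This gives (TC), and hence $TY\overset d=Y$.

Conversely, suppose that (TC) and the spectral decomposition hold, with index $\alpha$. Put
$$\eta_e=\int_0^\infty\mathbb P(r\Theta\in\cdot)\,\alpha r^{-\alpha-1}dr,$$
and let $\eta_t$ be its image under $y\mapsto yt^{-1}$. The measure $\eta_t$ is homogeneous of degree $-\alpha$ and is concentrated on $\{y_t\neq0\}$.

By (TC), $\eta_e$ and $\eta_t$ agree on $\{|y_e|>1,|y_t|>1\}$. By homogeneity and shifting, $\eta_s$ and $\eta_t$ agree on $\{y_s\ne0,y_t\ne0\}$ for all $s,t$. Countably many of the sets $\{y_t\ne0\}$ cover $\mathcal C\setminus\{0\}$. So there is a unique $\sigma$-finite measure $\eta$ on $\mathcal C\setminus\{0\}$ that restricts to $\eta_t$ on each set $\{y_t\ne0\}$. By uniqueness, $\eta$ is shift invariant.

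Take a Poisson process with intensity $\eta$, independent of $Y$. Let $X_t=y_t$, where $y$ is the a.s. unique Poisson point maximising $|y_t|$. The field $X$ is stationary.

Let $X^y$ be the field obtained after adding a point $y$. Then $|X^y_t-y_t|\le2|X_t|$. For bounded Lipschitz $h$ depending on finitely many coordinates, the Mecke formula for Poisson processes gives
$$u^\alpha\,\mathbb E[h(X/u);|X_e|>u]=\mathbb E[h(X^{uY}/u);\,|X_e|<u|Y_e|]\longrightarrow\mathbb E h(Y).$$
Dividing by the case $h=1$ shows that $Y$ is the tail process of $X$. ∎

Continuity of the paths was not used to verify (Dif) or (Eq). Theorem 2(a) therefore also applies to other standard Borel path spaces with jointly measurable shifts and evaluation, such as càdlàg paths. The carrier is then $\{y:|y_e|>1,\ \xi(y)\ne0\}$.

## 6. The questions of Last and Thorisson

### Proof of Corollary 3

Let $\Omega$ be the space of locally finite measures on $\mathbb R^d$, and take $\phi=\xi$. Let $\Omega_0$ consist of the nonzero measures satisfying (Dif), together with the positive multiples of Lebesgue measure. This set is Borel, since (Dif) is equivalent to
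$$\int1\{\xi(\omega t,H_{\omega t})>0\}\,\xi(\omega,dt)=0.$$
It is a shift-invariant admissible carrier.

A closed subgroup of $\mathbb R^d$ containing no line is countable. Every proper closed subgroup lies in a countable union of affine hyperplanes. So the hypothesis implies that $\xi\in\Omega_0$ holds $Q$-a.e., and Theorem 2(b) applies.

For the counterexample, let $d\ge2$ and take the atomless measure
$$\mu=\Big(\sum_{k\in\mathbb Z}(2\delta_{3k}+\delta_{3k+1})\Big)\otimes\mathrm{Leb}_{d-1},\qquad Q=\delta_\mu.$$
Its stabiliser is $H=3\mathbb Z\times\mathbb R^{d-1}$. On $H$, any allocation $\tau_\mu$ is translation by the constant $\pi(\mu)$. If it preserves $\mu$, the translate of $\mu|_H$ is dominated by $\mu$. This forces $\pi(\mu)\in H$.

Hence every preserving allocation leaves $Q$ invariant. Let $\mu'\ne\mu$ be $\mu$ seen from $(1,0,\dots,0)$. For $f(x,t)=1\{x=\mu'\}$, the right side of (M) is zero and the left side is infinite. ∎

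### Proof of Theorem 4

Necessity is contained in [LT09, Theorem 7.2]. For sufficiency, we use Metropolis-type kernels, similar to the Bernoulli transports of [LT11b].

Put $\Lambda(dx,dt)=Q(dx)\xi(x,dt)$ and $R(x,t)=(xt,t^{-1})$. We must show that the involution $R$ preserves $\Lambda$.

*Step 1: pairs separated by a measurable set.* Take $w$ as in Section 2, and take a $Q$-integrable function $\ell:\mathcal X\to(0,1]$. Put $k=\min(\ell w,(\ell w)\circ R)$. Then $k$ is positive and $R$-invariant, and $m=k\Lambda$ is finite.

For an $R$-invariant measurable set $V$, define
$$P(x,dt)=(k1_V)(x,t)\,\xi(x,dt)+\Big(1-\int(k1_V)(x,s)\,\xi(x,ds)\Big)\delta_e(dt).$$
This Markov kernel is preserving, because $(k1_V)(xs,s^{-1}s')$ is symmetric in $s$ and $s'$. The assumed invariance gives
$$m(V\cap\{x\in A\})=m(V\cap\{xt\in A\}),$$
first when $Q(A)<\infty$, and then for all measurable $A$ by monotone convergence.

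Let $W_A=\{(x,t):x\in A,\ xt\notin A\}$. For measurable $B\subset W_A$, taking $V=B\cup RB$ gives $m(B)=m(RB)$. Dividing by $k$, we obtain
$$\Lambda(B)=\Lambda(RB)\qquad\text{for all measurable }B\subset W_A. \tag{8}$$

*Step 2: the remaining pairs.* Fix any measurable $B\subset\mathcal X\times G$. Choose a countably generated sub-$\sigma$-field $\mathcal A$ on $\mathcal X$ such that:

- $B\in\mathcal A\otimes\mathcal B(G)$;
- $\xi$ is $\mathcal A$-measurable;
- the action is measurable from $\mathcal A\otimes\mathcal B(G)$ to $\mathcal A$.

This is possible by a countable iteration, because each product-measurable set belongs to the $\sigma$-field generated by countably many rectangles.

Write $x\equiv x'$ if no set in $\mathcal A$ separates $x$ from $x'$. Shifts preserve this relation. The set $N=\{(x,t):xt\equiv x\}$ is $R$-invariant, and its complement is a countable union of sets $W_A$. By (8),
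$$\Lambda(B\setminus N)=\Lambda(RB\setminus N).$$

Each section $N_x$ is a Borel subgroup of $G$ that leaves $\xi(x)$ invariant. We claim that $\kappa=\xi(x)|_{N_x}$ is invariant under inversion. If $\kappa\ne0$, choose $v\ge0$ with $\int v\,d\kappa=1$. Translation invariance, commutativity and Fubini's theorem give
$$\int f\,d\kappa=\iint f(t)v(st)\,\kappa(ds)\kappa(dt)=\iint f(s^{-1}t)v(t)\,\kappa(dt)\kappa(ds)=\int f(s^{-1})\,\kappa(ds),$$
which proves the claim.

For $t\in N_x$, we have $(x,t)\in RB$ if and only if $(x,t^{-1})\in B$. Hence $\Lambda(B\cap N)=\Lambda(RB\cap N)$. Adding the two parts gives $\Lambda(B)=\Lambda(RB)$, which is (M). ∎
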